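# Feedback Linearization of Fully Nonlinear Parabolic Equations and the Invariance of Optical Length

Claude

*Autonomous unpublished manuscript*

**Abstract.** A boundary-controlled parabolic equation $u_t=F(x,u,u_x,u_{xx})$ with analytic $F$ assigns to each state an optical length, the integral over the domain of $(\partial F/\partial u_{xx})^{-1/2}$. This functional is shown to decide local feedback linearizability. There are three main results. First, every such equation is equivalent to the heat equation on an interval whose length is the optical length of the current state. Hence it can always be linearized by dynamic feedback. Second, optical length is preserved by every feedback equivalence, even one that is merely continuous. Third, the equation is statically feedback equivalent to some linear system if and only if its optical length is constant, a condition that reduces to an explicit identity in $F$.

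## 1. Introduction

For a control system with finitely many states, the conditions under which a change of coordinates and a feedback produce a linear system have been known since [10, 11]. With a single input, dynamic feedback achieves nothing more [6]. The corresponding question for a parabolic equation

$$u_t=F(x,u,u_x,u_{xx}),\quad 0<x<1,\qquad u_x(0,t)=0, \tag{1}$$

with input $u(1,t)$, has remained open. Linear equations are mapped into one another by the Volterra transformations of backstepping [8, 19]. The closest earlier work is that of Vazquez and Krstic [22], who linearized equations with constant diffusivity whose nonlinearity is a Volterra series in space. The hyperbolic counterpart appeared recently [14], and the area is surveyed in [21]. Other designs linearize finitely many modes [13] or treat the nonlinearity as a perturbation [5]. Flatness methods [15, 16, 17] parametrize solutions by $u(0,t)$, but they reach only very regular solutions and give no coordinates on an open set of states. None of these works provides a criterion for linearizability.

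This paper answers the question near an equilibrium for every analytic $F$. It makes three contributions. The first is a normal form: (1) is the heat equation on an interval of state-dependent length. It is obtained by combining a hodograph transformation [7] with a nonlinear version of the transmutation between heat and wave equations [12]. The second is a rigidity theorem, which shows that no continuous transformation can change this length. Topological feedback equivalence in finite dimensions was studied in [1] by different methods. The third is a necessary and sufficient condition for static linearizability. It implies that the nonlinear heat equation $u_t=(a(u)u_x)_x$ with nonconstant $a$ is dynamically but not statically linearizable, although it has only one input.

Section 2 fixes the definitions and introduces a product on even functions. The normal form is constructed in Section 3, and the invariance of the length is proved in Section 4. Section 5 contains the criterion and some examples.

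## 2. Preliminaries

### 2.1 Plants and linear systems

Throughout, $F(x,z,p,s)$ is real analytic near $[0,1]\times\{0\}$, with

$$F(x,0,0,0)=0,\qquad F_s(x,0,0,0)>0.$$

Write $F[u]=F(x,u,u',u'')$ and $\kappa=F_s^{-1/2}$. The state space is a neighborhood of zero in

$$\mathcal S=\{u\in H^4(0,1):u'(0)=0,\ F[u]'(0)=0\},$$

with the $H^4$ topology. A *solution* is a continuous curve $u:[0,\tau]\to\mathcal S$ satisfying $u_t=F[u]$ in the sense of distributions. Such a curve is $C^1$ with values in $H^2$. No condition is imposed at $x=1$, since the trace there is the input. The *optical length* of a state is

$$\ell(u)=\int_0^1\kappa[u]\,dx,\qquad \ell_0=\ell(0).$$

For $m>0$ let

$$\mathcal X_m=\{w\in H^4(0,m):w'(0)=w'''(0)=0\},\qquad \mathcal X_m^-=\{w\in H^2(0,m):w'(0)=0\}.$$

A *heat solution on* $[0,m]$ is a continuous curve in $\mathcal X_m$ satisfying $w_t=w_{yy}$. Its *output* is $w(0,t)$. A map between spaces of functions on an interval is *causal* if, for every $m>0$, the restriction of the image to $[0,m]$ depends only on the restriction of the argument to $[0,m]$.

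A static feedback relabels the inputs but does not change the set of state trajectories. The following notion is therefore implied by the usual definitions of static linearizability.

**Definition 1.** A *linear system* is a normed space $\mathcal Y$ together with a linear subspace $\mathcal B_\tau\subseteq C([0,\tau];\mathcal Y)$ for each $\tau>0$. The plant (1) is *feedback linearizable* if there are a linear system and a homeomorphism $J$, from an open neighborhood $\mathcal U$ of zero in $\mathcal S$ onto an open subset of $\mathcal Y$, such that a continuous curve $u:[0,\tau]\to\mathcal U$ is a solution if and only if $J\circ u\in\mathcal B_\tau$.

### 2.2 A product on even functions

Let $\mathcal H^k$ be the space of even elements of $H^k(\mathbb R)$, with norm $\|\cdot\|_k$. Each element can be written as

$$\phi(\xi)=\int_0^\infty\cos(\xi\sqrt\mu)\,\nu(\mu)\,d\mu .$$

By Plancherel's theorem, $\|\phi\|_k$ is equivalent to $\|\beta_k\nu\|_{L^2}$, where $\beta_k=\mu^{1/4}(1+\mu)^{k/2}$. Define $\phi_1\star\phi_2$ to be the element with density $\nu_1*\nu_2$. On the Fourier side this is one of Urbanik's generalized convolutions [20].

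**Lemma 1.** *The following hold.*

1. $\|\phi_1\star\phi_2\|_k\le C\|\phi_1\|_1\|\phi_2\|_k$ *for* $k=\pm1$.
2. *For* $t\ge0$, *the operator* $e^{t\partial_\xi^2}$ *and the functional* $\chi_t\phi=(e^{t\partial_\xi^2}\phi)(0)$ *are multiplicative on* $\mathcal H^1$.
3. *The elements of* $\mathcal H^1$ *that vanish on* $[-m,m]$ *form a closed ideal.*

*Proof.* (1) Since $1/\beta_1\in L^2$, one has $\|\nu\|_{L^1}\le C\|\phi\|_1$. The case $k=1$ follows from Young's inequality and $\beta_1(\mu_1+\mu_2)\le C(\beta_1(\mu_1)+\beta_1(\mu_2))$.

For $k=-1$, split $\nu_2$ at $\mu=1$. The lower part has $\mathcal H^1$ norm at most $C\|\phi_2\|_{-1}$, so the first case applies to it. For the upper part, $\beta_{-1}$ decreases on $[1,\infty)$, and Young's inequality applies directly.

(2) The operator multiplies $\nu$ by $e^{-\mu t}$, and $\chi_t\phi$ is the Laplace transform of $\nu$.

(3) The number

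$$(\phi_1\star\phi_2)(\xi)=\iint\cos(\xi\sqrt{\mu_1+\mu_2})\,\nu_1(\mu_1)\nu_2(\mu_2)\,d\mu_1d\mu_2$$

is the value at the origin, at time $\xi$, of the solution of the planar wave equation with initial position $\phi_1(\xi_1)\phi_2(\xi_2)$ and zero velocity. The claim follows from finite propagation speed. ∎

## 3. Normal Form

### 3.1 Optical coordinates

Let $s=G(x,z,p,r)$ be the analytic solution of $F(x,z,p,s)=r$, and put $c=G_r^{-1/2}=1/\kappa$. The solution of $X_0'=c(X_0,0,0,0)$, $X_0(0)=0$, reaches $1$ at $y=\ell_0$. Fix $L>\ell_0$ such that $X_0$ exists on $[0,L]$, and write $\mathcal X=\mathcal X_L$ and $\mathcal X^-=\mathcal X_L^-$.

For small $v\in\mathcal X$, set $R=v''$ and let $Z=(X,U,P)$ solve

$$Z'=c(Z,R)\,g(Z,R),\qquad g=(1,P,G(Z,R)),\qquad Z(0)=(0,v(0),0). \tag{2}$$

Then $Z\in H^3$, $X'>0$ and $X(L)>1$. Define $\Lambda v=U\circ X^{-1}$ on $[0,1]$.

**Lemma 2.** *The map* $\Lambda$ *is continuous into* $\mathcal S$ *and has a continuous local section through each small* $v$. *Moreover,* $X(\ell(\Lambda v))=1$, *and* $\Lambda v=\Lambda\tilde v$ *if and only if* $v=\tilde v$ *on* $[0,\ell(\Lambda v)]$.

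*Proof.* Let $u=\Lambda v$ and $r=R\circ X^{-1}$. By (2), $u'=P\circ X^{-1}$ and $u''=G(x,u,u',r)$. Thus $F[u]=r$ and $u\in\mathcal S$. Continuity holds because composition is continuous on $H^2$ when the diffeomorphism varies in $C^2$. Also $X^{-1}(x)=\int_0^x\kappa[u]$, which gives the formula for $\ell$.

Conversely, a small $u\in\mathcal S$ determines $X$ by this formula. It then determines a unique $v_u\in\mathcal X_{\ell(u)}$ by $v_u(0)=u(0)$ and $v_u''=F[u]\circ X$. Uniqueness in (2) shows that $\Lambda v=u$ exactly when $v$ extends $v_u$.

Finally, let $E_m$ extend a function beyond $m$ by its cubic Taylor polynomial at $m$. Then $u\mapsto v+E_{\ell(u)}(v_u-v)$ is a continuous section through $v$. ∎

The dynamics in these coordinates involve one more unknown, $W$. With $S$ standing for $R'$, put

$$Q=S/c,\qquad V=W+c_rS,\qquad e=(0,R,Q).$$

For a function $f(Z,R)$, let $\mathrm df=c\,f_Z\cdot g+f_rS$ be its derivative along (2). Define two analytic functions of $(Z,W,R,S)$ by

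$$N=Q\,\mathrm dc+c^2(G_zR+G_pQ)-VQ,\qquad M=c_Z\cdot(e+Vg)-c_rN-S\,\mathrm dc_r .$$

Given $v$, solve

$$W'=M,\qquad W(0)=0, \tag{3}$$

which is affine in $W$. Define $\mathcal F(v)\in\mathcal X^-$ by

$$\mathcal F(v)(0)=R(0),\qquad \mathcal F(v)''=R''-N.$$

The map $\mathcal F$ is continuous and causal. A continuous curve in $\mathcal X$ is said to satisfy $\dot v=\mathcal F(v)$ *on* $[0,m]$ if its restriction is differentiable in $\mathcal X_m^-$ with this derivative.

**Lemma 3.** *Let* $v(t)$ *be a continuous curve near zero in* $\mathcal X$. *Then* $u=\Lambda v$ *is a solution if and only if* $\dot v=\mathcal F(v)$ *on* $[0,m]$ *during every time interval on which* $m<\ell(u)$. *In that case* $\ell(u(t))$ *is* $C^1$.

*Proof.* Suppose $u$ is a solution. Then $r=u_t=F[u]$ is continuous in $H^2$ and $C^1$ in $L^2$. Hence $y=\int_0^x\kappa[u]$ is a $C^1$ function of $(x,t)$, and in particular $\ell(u(t))$ is $C^1$.

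Set $V=X_t$. The chain rule gives

$$Q=r_x,\qquad Z_t=e+Vg,\qquad R_t=r_t+VQ.$$

Differentiating $u_{xx}=G$ in time gives $r_{xx}=G_zr+G_pr_x+G_rr_t$. Since $Q_y=c\,r_{xx}$ and $R_{yy}=Q\,\mathrm dc+cQ_y$, it follows that

$$R_{yy}=R_t+N. \tag{4}$$

Differentiating $X_y=c$ in time gives

$$V_y=c_Z\cdot(e+Vg)+c_rR_t. \tag{5}$$

By (4) and (5), $W=V-c_rS$ satisfies (3). Finally, $v_t(0,t)=u_t(0,t)=R(0,t)$. Thus $\dot v=\mathcal F(v)$.

Conversely, suppose $\dot v=\mathcal F(v)$ on $[0,m]$. Difference quotients in (2) show that $Z$ is $C^1$ in time with values in $H^1(0,m)$. Define $V=W+c_rS$. Then (4) holds, (5) follows from (3), and (4) can be rewritten as

$$e_y=c\,[\,g_Ze+g_r(R_t-VQ)\,].$$

Put $\mathcal E=Z_t-e-Vg$. Using (2), (5) and $g_y=c(g_Zg+g_rQ)$,

$$\mathcal E_y=(cg)_t-e_y-V_yg-Vg_y=(c_Z\cdot \mathcal E)\,g+c\,g_Z\mathcal E .$$

Since $\mathcal E=0$ at $y=0$, it vanishes identically. Its first two components give $U_t=R+X_tP$, that is, $u_t=F[u]$ for $x<X(m,t)$. Let $m$ increase to $\ell(u)$. ∎

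### 3.2 The linearizing transformation

Equations (2)–(4) form an evolution in $y$, which is ill posed because of the term $R_t$. The next construction replaces $\partial_t$ by $\partial_\xi^2$ and ordinary products by $\star$. The result is a semilinear wave equation.

**Lemma 4.** *There are an open ball* $\mathcal O$ *about zero in* $\mathcal X$ *and an analytic diffeomorphism* $\Psi$ *from* $\mathcal O$ *onto a neighborhood of zero with the following properties.*

1. $\Psi(0)=0$, $\Psi(w)(0)=w(0)$, *and both* $\Psi$ *and* $\Psi^{-1}$ *are causal.*
2. $D\Psi(w)$ *extends to a bounded causal operator on* $\mathcal X^-$, *norm continuous in* $w$. *Every average of these operators has a bounded causal inverse.*
3. $D\Psi(w)\,w''=\mathcal F(\Psi(w))$.

*Proof. Construction.* Let $Y=(X-X_0,U,P,W,R,S)$ and

$$f(y,Y)=\big(cg-(X_0',0,0),\ M,\ 0,\ N\big).$$

Then $f(y,0)=0$, and the Taylor series of $f$ in $Y$ converges on a fixed polydisc, uniformly for $y\in[0,L]$. Replacing products by $\star$ gives, by Lemma 1, an analytic map $f_\star(y,\cdot)$ near zero in

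$$\mathcal K=(\mathcal H^1)^4\times\mathcal H^2\times\mathcal H^1.$$

Let $AY=(0,0,0,0,S,\partial_\xi^2R)$. This operator generates the wave group in the last two components. For small $\phi\in\mathcal H^4$, consider

$$Y'=AY+f_\star(y,Y),\qquad Y(0)=(0,\phi,0,0,\phi'',0). \tag{6}$$

Picard iteration in an exponentially weighted norm gives a unique small mild solution in $C([0,L];\mathcal K)$, analytic in $\phi$.

Define $v=\Psi(\phi)$ by $v(0)=\phi(0)$, $v'(0)=0$ and $v''(y)=\chi_0R(y)$. Let $n\in C([0,L];\mathcal H^1)$ be the last component of $f_\star(y,Y(y))$. D'Alembert's formula gives

$$v''(y)=\phi''(y)+\int_0^y\!\!\int_0^{y-\sigma}n(\sigma,\xi)\,d\xi\,d\sigma . \tag{7}$$

The first derivative of the double integral is $\int_0^yn(\sigma,y-\sigma)\,d\sigma$, which vanishes at zero. Its second derivative is

$$n(y,0)+\int_0^yn_\xi(\sigma,y-\sigma)\,d\sigma,$$

which lies in $L^2$ by Minkowski's inequality. Thus $\Psi$ is analytic into $\mathcal X$.

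*Causality.* Suppose $\phi=\tilde\phi$ on $[-m,m]$. By Lemma 1(3) and finite propagation speed, the corresponding Picard iterates at $y$ agree for $|\xi|\le m-y$. Hence $\Psi(\phi)=\Psi(\tilde\phi)$ on $[0,m]$. Composing with a linear even extension operator, bounded in both $H^2$ and $H^4$, makes $\Psi$ a causal map near zero in $\mathcal X$.

*The derivative.* The linearization of (6) has coefficients in $\mathbb R\oplus\mathcal H^1$. By Lemma 1(1), it is also well posed in

$$(\mathcal H^{-1})^4\times\mathcal H^0\times\mathcal H^{-1},$$

and its solution operator is norm continuous in $\phi$. The odd primitive of an element of $\mathcal H^{-1}$ is locally in $L^2$, so the double integral in (7) is bounded from $C([0,L];\mathcal H^{-1})$ to $L^2(0,L)$. Therefore $D\Psi(w)$ extends to $\mathcal X^-$, continuously in $w$. The extension is causal by density.

*Invertibility.* Since $N$ vanishes when $R=S=0$, the linearized equation for $R$ at $\phi=0$ is closed:

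$$R_{yy}=R_{\xi\xi}+b(y)R_y+k(y)R,$$

where $b=c_x+cG_p$ and $k=c^2G_z$ are evaluated at $(X_0,0,0,0)$. Thus $D\Psi(0)$ preserves $w(0)$ and acts on $w''$ by the operator $\mathcal P$ that sends $\cos\eta y$ to the solution of

$$\psi''-b\psi'-k\psi=-\eta^2\psi,\qquad \psi(0)=1,\quad\psi'(0)=0.$$

Put $\gamma=\exp(\frac12\int_0^yb)$. Then $\psi/\gamma$ solves a Schrödinger equation with smooth potential, with initial value $1$ and slope $-b(0)/2$. By the classical transformation operator theorem [18, Chapter 1], such a solution has the form

$$\cos\eta y+\int_0^yK(y,\sigma)\cos\eta\sigma\,d\sigma,$$

where $K$ is smooth, independent of $\eta$, and $K(0,0)$ is the initial slope. So $\mathcal P=\gamma(I+K)$ is an automorphism of both $L^2$ and $H^2$ with causal inverse. It preserves the derivative at zero, because $\gamma'(0)+K(0,0)=0$. Hence $D\Psi(0)$ is a causal automorphism of $\mathcal X$ and of $\mathcal X^-$, with causal inverse.

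For a small ball $\mathcal O$, a Neumann series now completes (2). The inverse $\Psi^{-1}(v)$ is the limit of the iteration

$$w\mapsto w+D\Psi(0)^{-1}(v-\Psi(w))$$

started at zero. Every iterate is causal in $v$, which proves (1). Operators that are causal in time are inverted by the same kind of fixed point argument in [9].

*The identity.* Let $\phi$ extend $w$, and put $\phi_t=e^{t\partial_\xi^2}\phi$. By Lemma 1(2), the solution of (6) with datum $\phi_t$ is $e^{t\partial_\xi^2}Y$. For $t>0$, the scalar functions $\chi_tY(y)$ satisfy (2), (3) and (4), because $\chi_t$ is multiplicative and $\chi_t\partial_\xi^2=\partial_t\chi_t$. Also $\partial_t\phi_t(0)=\phi_t''(0)$. Therefore

$$D\Psi(\phi_t)\phi_t''=\frac{d}{dt}\Psi(\phi_t)=\mathcal F(\Psi(\phi_t)).$$

Letting $t\to0$ proves (3). ∎

The normal form follows by composing the two transformations.

**Theorem 1.** *For* $\mathcal O$ *small enough, the map* $\Phi=\Lambda\circ\Psi:\mathcal O\to\mathcal S$ *has the following properties.*

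1. *It is continuous and open,* $\Phi(0)=0$, *and* $\Phi(w)(0)=w(0)$. *It has a continuous right inverse* $\Phi^\dagger$ *on an open neighborhood* $\mathcal U_0$ *of zero.*
2. $\Phi(w)=\Phi(\tilde w)$ *if and only if* $w=\tilde w$ *on* $[0,\ell(\Phi(w))]$.
3. *For a continuous curve* $w(t)$ *in* $\mathcal O$, *the curve* $u=\Phi(w)$ *is a solution of* (1) *if and only if* $w_t=w_{yy}$ *for* $0<y<\ell(u(t))$.

*Proof.* The first two statements follow from Lemmas 2 and 4(1). For the third, put $v=\Psi(w)$. Then

$$v(t+h)-v(t)=B_h\big(w(t+h)-w(t)\big),$$

where $B_h$ is the average of $D\Psi$ over the segment joining the two states. By Lemma 4(2), $B_h^{\pm1}\to D\Psi(w(t))^{\pm1}$ in norm as $h\to0$. All these operators are causal, so they act on $\mathcal X_m^-$.

The restrictions of $v$ and $w$ to $[0,m]$ are therefore simultaneously differentiable, with $\dot v=D\Psi(w)\dot w$. By Lemma 4(3), $\dot v=\mathcal F(v)$ on $[0,m]$ if and only if $\dot w=w''$ there. Now apply Lemma 3. ∎

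Every state in $\mathcal U_0$ is the initial value of a solution. To see this, extend $\Phi^\dagger u$ to $\mathcal H^4$, run the heat flow for a short time, and apply $\Phi$.

By part (2), the function $Tu=w|_{[0,\ell(u)]}$ depends only on $u=\Phi(w)$. Attach to the plant the compensator

$$q_t=q_{yy}\ \text{ for }\ \ell(u)<y<L,\qquad q=Tu,\ \ q_y=(Tu)_y\ \text{ at }\ y=\ell(u), \tag{8}$$

with new input $q(L,t)$. One coupling condition is the boundary condition of the compensator, and the other is the feedback law of the plant. The states of the interconnection are the pairs $(u,q)$ for which $Tu$ and $q$ join to form an element $w\in\mathcal O$, and they are given the topology of $\mathcal O$. Every small plant state occurs in such a pair.

**Corollary 1.** *In the coordinate* $w$, *the solutions of the interconnection of* (1) *and* (8) *are exactly the heat solutions on* $[0,L]$ *with values in* $\mathcal O$.

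*Proof.* By Theorem 1, a heat solution gives a solution of the interconnection. Conversely, a solution of the interconnection satisfies the heat equation on both sides of the curve $y=\ell(u(t))$. This curve is $C^1$, and $w$ and $w_{yy}$ are continuous across it. Hence the equation holds throughout. ∎

## 4. Invariance of Optical Length

The output of a long rod is more regular in time than that of a short one. The next lemma shows that no continuous function of the state of the short rod can close this gap, apart from constants.

**Lemma 5.** *Let* $0<L_1<L_2$, *let* $\mathcal W$ *be an open ball about zero in* $\mathcal X_{L_1}$, *and let* $\theta:[0,\tau]\times\mathcal W\to\mathbb R$ *be continuous. Suppose there is a constant* $C_0$ *with the following property. For every heat solution* $w:[0,\tau]\to\mathcal W$, *the function* $\theta(t,w(t))$ *is the output of a heat solution on* $[0,L_2]$ *with absolute value at most* $C_0$. *Then* $\theta(0,\cdot)$ *is constant near zero.*

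*Proof.* Call a compactly supported function of Gevrey order $4/3$ a *cutoff*. Repeated integration by parts shows that each cutoff $\varrho$ satisfies

$$\Big|\int\varrho(t)e^{-\zeta t}dt\Big|\le Ce^{-c_0|\zeta|^{3/4}}\max_{t\in\operatorname{supp}\varrho}|e^{-\zeta t}|,\qquad \zeta\in\mathbb C. \tag{9}$$

*Step 1: outputs of the long rod.* Let $\varrho$ be a cutoff supported in $(0,\tau)$, and let $o(t)$ be the output of a heat solution on $[0,L_2]$ bounded by $C_0$. The claim is that

$$\Big|\int\varrho(t)e^{-i\omega t}o(t)\,dt\Big|\le Ce^{-L_2\sqrt{|\omega|/2}},\qquad\omega\in\mathbb R, \tag{10}$$

with $C$ independent of $o$.

Split the solution into a part with zero initial value and a part with zero value at $L_2$. For the first part, extend the boundary value by zero outside $[0,\tau]$. The Fourier transform of its output is that of the boundary value divided by $\cosh(L_2\sqrt{i\omega})$, so it is $O(e^{-L_2\sqrt{|\omega|/2}})$. By (9) and subadditivity of the square root, convolution with $\hat\varrho$ preserves this bound.

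The output of the second part is $\sum_nb_ne^{-\mu_nt}$, with $|b_n|\le2C_0$ and $\mu_n=((n+\frac12)\pi/L_2)^2$. By (9), it contributes $O(e^{-c_0|\omega|^{3/4}})$. This proves (10).

*Step 2: test solutions.* Fix $L'\in(L_1,L_2)$ and put $\omega_j=\pi j/(2\tau)$. Consider the $4\tau$-periodic functions $h=\sum_jh_je^{i\omega_jt}$ with finite norm

$$\|h\|=\sum_j|h_j|\,e^{L'\sqrt{|\omega_j|/2}}.$$

Each defines a heat solution on $[0,L_1]$,

$$w_h=\sum_jh_je^{i\omega_jt}\cosh(y\sqrt{i\omega_j}),$$

whose norm is at most $C\|h\|$. If $h$ has Gevrey order $4/3$, then expanding the hyperbolic cosines and rearranging gives

$$w_h(y,t)=\sum_kh^{(k)}(t)\,\frac{y^{2k}}{(2k)!}. \tag{11}$$

*Step 3: smoothing.* The function $\theta$ is averaged against a differentiable product measure, a standard device [4]. Enumerate the real sines and cosines of the frequencies $\omega_j$ as $e_n$, and let $a_n=e^{-L'\sqrt{|\omega_j|/2}}$ be the corresponding weights. Let $\xi_n$ be independent random variables with a common smooth density supported in $[-1,1]$. Since $L'>L_1$, the random heat solution

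$$\mathbf w=\epsilon\sum_n\xi_na_nw_{e_n}$$

has norm at most $C\epsilon$.

Fix a real $h^0$ with $w_{h^0}([0,\tau])\subset\mathcal W$. For small $\epsilon$ and small real $h$, define

$$\Theta_t(h)=\mathbb E\,\theta\big(t,w_{h^0}(t)+\mathbf w(t)+w_h(t)\big).$$

The integrand is bounded by $C_0$. When $h=\sum\alpha_ne_n$ is a finite sum, the shift by $w_h$ can be transferred to the densities. This gives

$$|\partial_{\alpha_n}\Theta_t|\le C/a_n,\qquad |\partial_{\alpha_n}\partial_{\alpha_{n'}}\Theta_t|\le C/(a_na_{n'}),$$

where constants may now depend on $\epsilon$. The norm $\sum|\alpha_n|/a_n$ is equivalent to $\|h\|$. By Taylor's formula and continuity, for all small $h$,

$$|\Theta_t(h)-\Theta_t(0)-\vartheta_t(h)|\le C\|h\|^2. \tag{12}$$

Here $\vartheta_t(h)$ is the integral of $\theta(t,w_{h^0}(t)+\mathbf w(t))$ against a signed measure. This measure is linear in $h$, independent of $t$, and of total variation at most $C\|h\|$.

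Extend $\vartheta_t$ complex linearly. It is bounded uniformly in $t$, it is continuous in $t$ for each $h$, and it has two further properties.

- By (12), $\vartheta_t(h)=0$ whenever $w_h(t)=0$. So $\vartheta_t(h)$ depends only on the state $w_h(t)$.
- By (10),

$$\Big|\int\varrho(t)e^{-i\omega t}\vartheta_t(h)\,dt\Big|\le C\|h\|\,e^{-L_2\sqrt{|\omega|/2}}. \tag{13}$$

*Step 4: an entire function.* Take a cutoff $\varrho_0$ supported in $[-\tau,\tau]$ and equal to one near zero. For $\mu\in\mathbb C$ and $0<\delta\le1$, let $h$ be the periodization of

$$t'\mapsto\varrho_0((t'-t)/\delta)\,e^{\mu(t'-t)}.$$

By (11), $w_h(t)=\cosh(y\sqrt\mu)$. Thus $\Sigma(t,\mu)=\vartheta_t(h)$ does not depend on $\delta$. Taking $\delta=1$ shows that $\Sigma$ is continuous, and entire in $\mu$.

With $d_j=|\mu-i\omega_j|$, estimate (9) gives

$$|h_j|\le C\exp\big(\tau\delta|\mu|-c_0(\delta d_j)^{3/4}\big).$$

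Now use $\sqrt{|\omega_j|}\le\sqrt{|\mu|}+\sqrt{d_j}$ and

$$\sup_{d\ge0}\big(L'\sqrt d-\tfrac12c_0(\delta d)^{3/4}\big)\le C\delta^{-3/2}.$$

Summing over $j$ yields

$$\|h\|\le C\delta^{-1}\exp C\big(\delta|\mu|+|\mu|^{1/2}+\delta^{-3/2}\big).$$

The choice $\delta=(1+|\mu|)^{-2/5}$ gives $|\Sigma(t,\mu)|\le Ce^{C|\mu|^{3/5}}$, uniformly in $t$.

*Step 5: the entire function vanishes.* Take a cutoff $\varrho_1$ supported in $[-\tau,2\tau]$ and equal to one near $[0,\tau]$. For real $\omega$, let $h$ be the periodization of $\varrho_1(t)e^{i\omega t}$. By (9), $\|h\|\le Ce^{L'\sqrt{|\omega|/2}}$. By (11), $\vartheta_t(h)=e^{i\omega t}\Sigma(t,i\omega)$ on $[0,\tau]$.

It follows from (13) that the entire function

$$\mu\mapsto\int\varrho(t)\Sigma(t,\mu)\,dt$$

is $O(e^{-(L_2-L')\sqrt{|\mu|/2}})$ on the imaginary axis. An entire function of order less than one that is bounded on a line is constant, by the Phragmén–Lindelöf theorem [3]. This one therefore vanishes. Since $\varrho$ is arbitrary, $\Sigma=0$. Hence $\vartheta_t$ annihilates every $e^{i\omega_jt}$, and so $\vartheta_t=0$.

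*Step 6: conclusion.* Apply this with $\lambda h^0$ in place of $h^0$, for each $\lambda\in[0,1]$. The function

$$\lambda\mapsto\mathbb E\,\theta\big(0,\lambda w_{h^0}(0)+\mathbf w(0)\big)$$

has zero derivative. Letting $\epsilon\to0$ gives $\theta(0,w_{h^0}(0))=\theta(0,0)$.

Finally, take a small $\phi\in\mathcal H^4$ with compactly supported Fourier transform. The function $t\mapsto\chi_t\phi$ is entire. Let $h^0$ be the periodization of its product with $\varrho_1$. By (11), $w_{h^0}(t)$ is the restriction of $e^{t\partial_\xi^2}\phi$ for $0\le t\le\tau$, and so it remains in $\mathcal W$. The restrictions of such $\phi$ are dense in a ball about zero in $\mathcal X_{L_1}$. The lemma follows by continuity. ∎

In the next theorem, a tilde marks the objects belonging to a second plant of the form (1).

**Theorem 2.** *Let* $\mathcal N\subseteq\mathcal U_0$ *be an open neighborhood of a state* $u_1$, *and let* $\Gamma:[0,\tau_0]\times\mathcal N\to\tilde{\mathcal U}_0$ *be continuous. Assume that* $\Gamma(0,\cdot)$ *is open, and that* $\Gamma(t,u(t))$ *is a solution of the second plant for every solution* $u:[0,\tau]\to\mathcal N$ *with* $\tau\le\tau_0$. *Then*

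$$\tilde\ell(\Gamma(0,u_1))\le\ell(u_1).$$

*In particular, a homeomorphism between small neighborhoods of zero that matches the solutions of two plants preserves optical length.*

*Proof.* Suppose not, and choose $L_1<L$ and $L_2$ with

$$\ell(u_1)<L_1<L_2<\tilde\ell(\Gamma(0,u_1)).$$

Let $w_1(t)$ be a heat solution on $[0,L]$ starting at $\Phi^\dagger u_1$, and let $E:\mathcal X_{L_1}\to\mathcal X$ be a bounded linear extension operator. Define

$$\Pi(t,w)=\Phi(w_1(t)+Ew),\qquad\theta(t,w)=\Gamma(t,\Pi(t,w))(0).$$

For a small $\tau$ and a small ball $\mathcal W$, these maps are defined on $[0,\tau]\times\mathcal W$. Moreover, $\ell(\Pi)<L_1$ and $\tilde\ell(\Gamma(t,\Pi))>L_2$ there.

Let $w(t)$ be a heat solution in $\mathcal W$. By Theorem 1(3), $\Pi(t,w(t))$ is a solution of the first plant, so its image under $\Gamma$ is a solution of the second. Applying $\tilde\Phi^\dagger$ and restricting to $[0,L_2]$ gives a heat solution with output $\theta(t,w(t))$. It is bounded uniformly in $w$, because $\tilde{\mathcal O}$ is bounded. By Lemma 5, $\theta(0,\cdot)$ is constant near zero.

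On the other hand, $\Phi$ is open, and near $w_1(0)$ it depends only on the restriction to $[0,L_1]$. So $\Pi(0,\cdot)$ maps neighborhoods of zero onto neighborhoods of $u_1$. Since $\Gamma(0,\cdot)$ is open, the value at $x=0$ is constant on a nonempty open subset of $\tilde{\mathcal U}_0$. This is impossible, because $\tilde\Phi(w+a)(0)=w(0)+a$ for small constants $a$.

The last assertion follows by applying the inequality to the homeomorphism and to its inverse. ∎

## 5. Static Feedback Linearization

Define

$$\Omega(x,z,p)=\int_x^1\kappa\big(\sigma,z+p(\sigma-x),p,0\big)\,d\sigma .$$

The following theorem is the main result.

**Theorem 3.** *These statements are equivalent.*

(a) *The plant* (1) *is feedback linearizable.*

(b) *The optical length is constant near zero in* $\mathcal S$.

(c) *The function* $\Omega(0,z,0)$ *is constant, and*

$$\kappa+\Omega_x+p\,\Omega_z+s\,\Omega_p=0 \tag{14}$$

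*identically near* $[0,1]\times\{0\}$.

(d) *The map* $T$ *is a homeomorphism between neighborhoods of zero in* $\mathcal S$ *and* $\mathcal X_{\ell_0}$, *under which solutions of* (1) *correspond exactly to heat solutions on* $[0,\ell_0]$.

*In case* (d), *the linearizing feedback law sets* $(Tu)(\ell_0)$ *equal to the new input.*

*Proof.* (a)⇒(b). Shrink $\mathcal U$ so that $\mathcal U\subseteq\mathcal U_0$. Take $u_1,u_2\in\mathcal U$, and solutions $u_1(t),u_2(t)$ starting at these states. For small $t$ and for $u$ near $u_1$, put

$$\Gamma(t,u)=J^{-1}\big(Ju-Ju_1(t)+Ju_2(t)\big).$$

By linearity of $\mathcal B_\tau$, this map carries solutions to solutions. The map $\Gamma(0,\cdot)$ is open and sends $u_1$ to $u_2$. Theorem 2 gives $\ell(u_2)\le\ell(u_1)$, and the two states can be interchanged.

(b)⇒(d). By Theorem 1(2), near zero $\Phi$ factors through the restriction map $\mathcal X\to\mathcal X_{\ell_0}$, which is continuous and open. The induced map is injective, continuous and open, and its inverse is $T$. Continuous curves near zero in $\mathcal X_{\ell_0}$ lift to $\mathcal O$ through a linear extension operator. The correspondence of solutions is then Theorem 1(3).

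(d)⇒(a). The heat equation is a linear system.

(c)⇒(b). By (14), $\kappa[u]=-\frac{d}{dx}\Omega(x,u,u')$. Since $\Omega(1,z,p)=0$, it follows that $\ell(u)=\Omega(0,u(0),0)$.

(b)⇒(c). For $(a,r)$ in a small ball of $\mathbb R\times L^\infty(0,1)$, solve

$$u''=G(x,u,u',r),\qquad u(0)=a,\quad u'(0)=0.$$

Then $\ell(u)$ is analytic in $(a,r)$. By (b), it equals $\ell_0$ whenever $r'(0)=0$ and $(a,r)$ is small in $\mathbb R\times H^2$. Analyticity along rays removes the requirement of smallness in $H^2$. Dominated convergence then gives $\ell(u)=\ell_0$ on the whole ball.

Thus $\ell(u)=\ell_0$ for every small $u\in W^{2,\infty}$ with $u'(0)=0$. Apply this to the function that equals a small smooth $u$ on $[0,x]$ and continues along the tangent line on $[x,1]$. The result is

$$\int_0^x\kappa[u]+\Omega(x,u(x),u'(x))=\ell_0.$$

Setting $x=0$ gives the first condition in (c). Differentiating in $x$ gives (14) on an open set of values of $(x,z,p,s)$, and hence everywhere by analyticity. ∎

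**Corollary 2.** *Suppose* $F_s$ *does not depend on* $x$, *or depends only on* $(x,z)$. *Then* (1) *is feedback linearizable if and only if it is semilinear, that is,* $F_s$ *does not depend on* $(z,p,s)$.

*Proof.* A semilinear equation satisfies (b). Conversely, assume (14). In both cases, $\kappa_s$ and $\kappa_p$ are independent of $x$. Differentiating (14) in $s$ gives $\kappa_s=-\Omega_p$. The right side vanishes at $x=1$, so both sides are zero. Differentiating in $p$ now gives $\kappa_p=-\Omega_z$, and both sides vanish for the same reason. Hence $\kappa=-\Omega_x$ depends on $x$ alone. ∎

**Example 1.** For the curve shortening equation $u_t=u_{xx}/(1+u_x^2)$, the optical length is the length of the graph of $u$. The equation is therefore not statically linearizable, but it is linearized by the compensator (8). The same is true of $u_t=(a(u)u_x)_x$ for every nonconstant analytic $a>0$.

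The case $a(u)=(1+u)^{-2}$ shows the mechanism explicitly. It is classical [2] that $1/(1+u)$ solves the heat equation in the variable $y=\int_0^x(1+u)$. However, the interval has length $\ell=\int_0^1(1+u)\,dx$, and $\dot\ell$ is the flux through the controlled end. Theorem 3 shows that no other continuous transformation can remove this moving boundary.

**Example 2.** Linearizable equations need not be semilinear. For

$$u_t=\big(1+(1-2x)u+x(1-x)u_x\big)^{-2}u_{xx},$$

one has $\kappa[u]=\big(x+x(1-x)u\big)_x$. Hence $\ell\equiv1$, and the plant is feedback equivalent to the heat equation on $[0,1]$.

## 6. Conclusions

An analytic parabolic equation of the form (1) was shown to be locally the heat equation on an interval whose length depends on the state. That length is a topological feedback invariant, and its constancy is necessary and sufficient for static feedback linearization. When it varies, a compensator that completes the interval to a fixed length still linearizes the plant. The results are local, the compensator is infinite dimensional, and the transformation is in general only asserted to be continuous. Nonanalytic equations and higher space dimensions were not considered.
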